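\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\rig}{X_{\mathrm{rig}}}
\newcommand{\reg}{M_{\mathrm{reg}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Hopf index theorem and its converse]{The Hopf index theorem and its converse for singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hopf index theorem for every basic vector field of a singular Riemannian foliation on a closed manifold. The critical leaf closures need be neither nondegenerate nor isolated. We give closed formulas for the local index at a nondegenerate critical leaf closure and, for regular foliations, at any isolated one. We also determine exactly which sets are critical sets of basic vector fields, and in particular when a nowhere tangent basic vector field exists. The main tool is a stratification of the space of leaf closures.
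\end{abstract}

\maketitle

\section{Introduction}

Hopf's theory of vector fields on a closed connected manifold $M$ has two halves. The indices of the zeros of a vector field add up to $\chi(M)$, however degenerate the zeros may be, and a field without zeros exists as soon as $\chi(M)=0$. We develop both halves for Riemannian foliations, allowing the dimension of the leaves to vary.

Let $\F$ be a partition of a Riemannian manifold $M$ into connected immersed submanifolds, the leaves. Call a vector or vector field \emph{vertical} if it is tangent to them. Then $\F$ is a \emph{singular Riemannian foliation} if every vertical vector extends to a smooth vertical field, and a geodesic orthogonal to one leaf is orthogonal to all the leaves it meets \cite{Mo}. It is \emph{regular} if all leaves have the same dimension. A form $\omega$ is \emph{basic} if $i(\xi)\omega=i(\xi)d\omega=0$ for all vertical $\xi$. We write $H_B^*$ for the cohomology of the complex $\Omega_B^*$ of basic forms and $\chi_B$ for its Euler characteristic. For closed $M$ this cohomology is finite-dimensional \cite{Wo,Ca}. A vector field $V$ is \emph{basic} if $[V,\xi]$ is vertical for every vertical field $\xi$. A leaf closure is \emph{critical} for $V$ if $V$ is vertical along it.

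Belfi, Park and Richardson \cite[Theorem 3.18]{BPR} proved that if $\F$ is regular and every critical leaf closure of $V$ is nondegenerate, then
\begin{equation}\label{BPR}
\chi_B(M,\F)=\sum_{L\ \mathrm{critical}}\ind_L(V)\,\chi_B(L,\F,\mathcal O_L),
\end{equation}
where $\ind_L(V)=\pm1$ and $\mathcal O_L$ is an orientation line bundle. Still in the regular case, this formula was used by Br\"uning, Kamber and Richardson to prove a basic Gauss--Bonnet theorem \cite[Theorem 10.1]{BKR}, and by Caramello and T\"oben to localize $\chi_B$ to the closed leaves of a Killing foliation \cite{CT}. The localization has since been extended to two classes of singular Killing foliations: the neat ones, by Caramello \cite{Ca}, and the infinitesimally polar ones, by Caramello and dos Santos \cite{CS}. We know of no earlier version of \eqref{BPR} for singular foliations or for general degenerate fields. The obvious extension of the formula is false in both situations (Examples \ref{exsing} and \ref{exdeg}).

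In Section 2 we stratify the space $X$ of leaf closures by finitely many manifolds, which are the orbits of the basic vector fields. Only the \emph{rigid} strata matter for index theory. These are the strata whose leaf closures carry no nonzero basic one-form.

In Section 3 we attach an integer $\Ind(V,Z)$, depending only on $V$ near $Z$, to each open and closed subset $Z$ of the critical set. Theorem \ref{main} states that for \emph{every} singular Riemannian foliation of a closed manifold, \emph{every} basic vector field, and every partition of its critical set into compact sets $Z_1,\dots,Z_r$,
\[
\chi_B(M,\F)=\sum_j\Ind(V,Z_j).
\]
It also covers saturated domains with boundary. At a nondegenerate critical leaf closure $L$, with stable bundle $E^-$, the index is (Theorem \ref{nondeg})
\[
\Ind(V,L)=\chi_B(L)-\chi_B(E^-\setminus L).
\]
If $\F$ is regular and $L$ is isolated but arbitrarily degenerate, the index is a weighted average of classical Hopf indices (Theorem \ref{degree}):
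\[
\Ind(V,L)=\int_K\ind_0(\mathbf V|Q^g)\,\det(1-g|P)\,dg .
\]
Here $\mathbf V$ is the field induced on the normal space $Q$ of a leaf of $L$, the subspace $P\subset Q$ is the part tangent to $L$, and $K\subset O(Q)$ is the compact group that Molino's theory attaches to $L$. Formula \eqref{BPR} is a special case. As an application, $\chi_B(M,\F)$ is the Euler characteristic of the space of closed leaves for all singular Killing foliations of closed manifolds, and for all singular Riemannian foliations of closed simply connected manifolds (Corollary \ref{closed}).

Section 4 contains the converse. It was observed in \cite{BPR} that $\chi_B(M,\F)$ obstructs the existence of a nowhere vertical basic field, but it is not the only obstruction. Theorem \ref{converse} finds them all: a closed subset of $X$ is the critical set of a basic vector field if and only if it meets the closure of every rigid stratum whose compactly supported Euler characteristic is nonzero. This also gives the least possible number of critical leaf closures. Finally, Example \ref{exnon} shows that the Riemannian hypothesis cannot be weakened to finite-dimensionality of the basic cohomology.

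We use Morse theory and the fixed point index where \cite{BPR} uses the Witten deformation, and several ideas come from neighboring subjects. Radial vector fields are due to M.-H.~Schwartz \cite{Sc}; see \cite{KT,Si} for Poincar\'e--Hopf theorems on stratified spaces. Our Morse functions are modeled on Mayer's special invariant Morse functions \cite{Ma}, and basic Morse theory for regular foliations is due to \'Alvarez L\'opez \cite{Al}. Theorem \ref{converse} has precedents for group actions \cite{Ko,Wi} and for orbifolds \cite{FS}. The last of these settles the existence of nowhere vertical fields when $\F$ is regular with closed leaves.

\section{Basic vector fields and the space of leaf closures}

Except in Example \ref{exnon}, $\F$ is a singular Riemannian foliation of a closed connected manifold $M$. A set is \emph{saturated} if it is a union of leaves. Saturated submanifolds carry the restricted foliation, which we usually omit from the notation. A smooth map is \emph{foliated} if its differential takes vertical vectors to vertical vectors, or equivalently if it takes leaves into leaves. We use the following results of Molino \cite[Chapter 6]{Mo}; see also \cite[Sections 2--4]{AR}.

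\begin{enumerate}
\item[(M1)] The leaves of maximal dimension fill an open set $\reg$, whose complement is a finite union of submanifolds of codimension at least two.
\item[(M2)] The leaf closures are equidistant submanifolds that partition $M$. On each of them, and on $\reg$, the foliation is regular and the induced metric is bundle-like.
\item[(M3)] Let $p:E\to L$ be the normal bundle of a leaf closure. There is a foliation of $E$, invariant under the dilations $h_\lambda(v)=\lambda v$ for $\lambda>0$, for which the exponential map is a foliated diffeomorphism from $\{|v|<\delta\}$ onto a tube around $L$, if $\delta$ is small.
\end{enumerate}

We identify the tube with $\{|v|<\delta\}$. By dilation, local statements about $M$ apply to $E$. The leaf closures form a compact metric space $X$, and we identify subsets of $X$ with their preimages in $M$. Basic functions are then functions on $X$. The function $|v|^2$ is basic, so open subsets of $X$ admit smooth basic partitions of unity. Hence $H_B^*$ has Mayer--Vietoris sequences for such sets. It is also invariant under smooth homotopies through foliated maps, since the usual homotopy operator preserves basic forms \cite[Section 2]{Ca}. Note that $\beta(V)$ is a basic function whenever $\beta$ is a basic one-form and $V$ is a basic field.

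We begin with some standard facts, for which we include the short proofs.

\begin{lemma}\label{elementary}
The following hold on any open subset of $M$.
\begin{enumerate}
\item[(a)] A vector field that is vertical on a dense set is vertical.
\item[(b)] A smooth map that is a locally uniform limit of foliated maps is foliated.
\item[(c)] A vector field is basic if and only if its local flow is foliated.
\item[(d)] The metric dual of a basic one-form is a basic vector field.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x$, take a normal tubular neighborhood of a small piece of its leaf, and let $\rho$ be the squared radial distance. The radial geodesics are orthogonal to the leaves, so $d\rho$ annihilates vertical vectors. A field as in (a) therefore annihilates $\rho$. Its flow preserves $\rho^{-1}(0)$, so it is vertical at $x$.

For (b), let $F_n\to F$, let $c$ be a smooth curve in a leaf, and take $x=F(c(0))$. For large $n$ the functions $\rho\circ F_n\circ c$ are constant on a fixed interval about $0$. Thus $\rho\circ F\circ c=0$ there.

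Statements (c) and (d) are standard on $\reg$. Applying (a) to brackets with vertical fields gives (d). Let $V$ be basic with flow $\phi_t$. By (M1), the trajectories that meet $M\setminus\reg$ fill a null set. So for vertical $\xi$ the field $\phi_{t*}\xi$ is vertical on a dense set, and hence everywhere. The converse in (c) follows by differentiating $\phi_{t*}\xi$.
\end{proof}

\begin{definition}
A leaf closure $L$ is \emph{rigid} if $\Omega_B^1(L)=0$. The set of rigid leaf closures is denoted by $\rig$.
\end{definition}

For example, a closed leaf is rigid and has $\chi_B(L)=1$.

\begin{lemma}\label{nonrigid}
The complex $\Omega_B^*(L)$ is finite-dimensional. If $L$ is not rigid, then $\chi_B(L)=0$.
\end{lemma}

\begin{proof}
The leaves of $L$ are dense, so a basic form on $L$ has constant norm and is determined by its value at one point. If $\alpha$ is a basic one-form of norm one, then $\alpha\wedge{}+i(\alpha^\sharp)$ is an involution of $\Omega_B^*(L)$ that exchanges even and odd forms.
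\end{proof}

In vector bundle coordinates $(x,y)$ on $E$, a field $V=a\,\partial_x+b\,\partial_y$ satisfies
\begin{equation}\label{rescale}
h_\lambda^*V=a(x,\lambda y)\,\partial_x+\lambda^{-1}b(x,\lambda y)\,\partial_y .
\end{equation}
Let $\mathcal T_L$ be the space of sections of $E=TM|_L/TL$ induced by basic fields defined near $L$, and put $k(L)=\dim\mathcal T_L$.

\begin{proposition}\label{product}
The number $k=k(L)$ is finite, and there is an orthogonal splitting $E=\R^k\times E^1$, written $v=(u,w)$, in which the foliation is the product of the points of $\R^k$ with a foliation of the subbundle $E^1$. The functions $u_i$ and $|w|^2$, the fields $\partial/\partial u_i$, and the Euler field $R$ of $E^1$ are basic. A leaf closure $L'$ in the tube has $k(L')=k$ if $w=0$ on it, and $k(L')>k$ otherwise.
\end{proposition}

\begin{proof}
Let $s\in\mathcal T_L$ be induced by $V$. By \eqref{rescale}, as $\lambda\to0$ the fields $\lambda h_\lambda^*V$ converge smoothly to the generator of the translations $v\mapsto v+ts$. This generator is therefore basic. Differentiating $|v|^2$ along such generators shows that $\langle s,v\rangle$ and $\langle s,s'\rangle$ are basic for $s,s'\in\mathcal T_L$. In particular $\langle s,s'\rangle$ is constant on $L$, so $\mathcal T_L$ has a pointwise orthonormal basis $s_1,\dots,s_k$.

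Put $u_i=\langle s_i,v\rangle$ and $E^1=u^{-1}(0)$. Each leaf lies in a level set of $u$, and the translations are foliated. This gives the product structure. Subtracting $\sum u_i\,\partial/\partial u_i$ from the Euler field of $E$ shows that $R$ is basic.

If $w=0$ on $L'$, a translation carries $L$ to $L'$, so $k(L')=k$. Otherwise the $k+1$ basic fields $\partial/\partial u_i$ and $R$ are independent modulo $TL'$, because $u$ and $|w|^2$ are constant on $L'$.
\end{proof}

It follows that $X_{\le k}=\{L:k(L)\le k\}$ is closed, and that $X_k=\{L:k(L)=k\}$ is a smooth $k$-manifold with the functions $u$ as charts. The connected components of the $X_k$ are the \emph{strata}. The flow of a basic field $V$ preserves $k(\cdot)$, and hence each stratum $S$. It induces a vector field $V_S$ on $S$, with components $Vu_i$. For a stratum or an open set $S\subset X$ we write $\partial S=\overline S\setminus S$.

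\begin{proposition}\label{strata}
\begin{enumerate}
\item[(a)] There are finitely many strata.
\item[(b)] If $O\subset X$ is open, the flows of basic fields compactly supported in $O$ generate a group that is transitive on each component of $S\cap O$.
\item[(c)] The sets $\overline S$ and $\partial S$ are closed unions of strata, and the strata in $\partial S$ have smaller dimension than $S$. Every closed union of strata is a Euclidean neighborhood retract (ENR).
\item[(d)] The number $\chi_B(L)$ has a constant value $e(S)$ on each stratum $S$, and $\rig$ is a closed union of strata.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Otherwise, consider the points all of whose neighborhoods meet infinitely many strata, and choose one, $L$, with $k(L)$ maximal. By translation and dilation, every stratum that meets its tube, except the stratum of $L$, meets a fixed compact set $\{u=0,\ |w|=\delta'\}$. This set then contains another such point, with larger $k$, a contradiction.

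(b) Cutting off the fields $\partial/\partial u_i$ shows that the orbits are open in $S\cap O$.

(c) The set $\overline S$ is invariant under basic flows, so by (b) it is a union of strata. If $\dim S=k$, then $\partial S=\overline S\cap X_{\le k-1}$. A closed union of strata is a compact metric space. It is finite-dimensional, being a countable union of compact subsets of manifolds of bounded dimension, and the dilations show that it is locally contractible. Hence it embeds in a Euclidean space and is an ENR \cite[IV.8]{Do}.

(d) The leaf closures in a stratum are isomorphic as foliated manifolds. Suppose $\alpha\ne0$ is a basic one-form on $L$, so that $\alpha$ vanishes nowhere. For $L'$ in the tube, $p:L'\to L$ is foliated by Lemma \ref{elementary}(b) and surjective by equidistance. By Sard's theorem $p^*\alpha\neq0$ on $L'$. So the complement of $\rig$ is open.
\end{proof}

By (c), the Euler characteristic with compact supports $\chi_c(S)=\chi(\overline S)-\chi(\partial S)$ is defined.

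\begin{lemma}\label{section}
\begin{enumerate}
\item[(a)] The points at which a basic field $V$ is vertical form a closed union of leaf closures, its \emph{critical set}. If this set misses a compact set, so does the critical set of every basic field that is $C^0$-close to $V$.
\item[(b)] For each stratum $S$ there are a vector bundle $\mathcal B_S\to S$ and a linear map $\sigma$ from basic fields to its smooth sections, such that the zeros of $\sigma(V)$ are the critical leaf closures of $V$ in $S$. If $S$ is rigid, then $\mathcal B_S=TS$ and $\sigma(V)=V_S$. Otherwise $\operatorname{rank}\mathcal B_S>\dim S$.
\item[(c)] Every compactly supported section of $\mathcal B_S$ is induced by a basic field supported in any given neighborhood in $X$ of its support. Likewise, a compactly supported smooth function on $S$ extends to a basic function with the same supremum norm, supported in any given neighborhood of its support.
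\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L\in S$ and a basis $\alpha_1,\dots,\alpha_m$ of $\Omega^1_B(L)$. Let $\beta_1,\dots,\beta_{k+m}$ be the pointwise independent basic one-forms $du_i$, $p^*\alpha_j$ on the tube. A basic field $V$ is tangent to $\{w=0\}=\R^k\times L$. After subtracting $V_S(u)$, it restricts to a basic field on each $\{u\}\times L$. The part of this restriction normal to the leaves is dual, for the metric of $L$, to a basic one-form on $L$. Hence $V$ is vertical at a point of $\{u\}\times L$ exactly when all the basic functions $\beta_j(V)$ vanish there. Moreover, $V$ is not vertical at any point of the tube where some $\beta_j(V)\ne0$. This proves (a).

Define the fiber of $\mathcal B_S$ at a leaf closure to be the space of basic fields modulo those for which it is critical, and let $\sigma$ be the quotient map. Over the chart, the functionals $V\mapsto\beta_j(V)$ embed each fiber in $\R^{k+m}$. The basic fields $\beta_j^\sharp$ give a frame, because their Gram matrix is invertible. This frame has smooth components in every other chart, so $\mathcal B_S$ is a smooth bundle of rank $k+m$. This proves (b). For (c), regard the function, or the coefficients in the frame, as functions of $u$ on the tube, and patch with a basic partition of unity.
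\end{proof}

If a basic field $V$ is tangent to $L$, then by \eqref{rescale} the fields $h_\lambda^*V$ converge to a basic field on $E$, its \emph{linearization}. The flow of the linearization consists of vector bundle automorphisms, and the linearization is vertical if $V$ is. If $V$ vanishes on $L$, it has the form $v\mapsto Av$ for an endomorphism $A$ of $E$. We identify such fields with endomorphisms. The next lemma is a bundle version of an observation of Mendes and Radeschi on quadratic basic polynomials \cite{MR}.

\begin{lemma}\label{quadratic}
Let $B$ be a symmetric endomorphism of $E$ such that $q(v)=\langle Bv,v\rangle$ is basic. Then the field $B$ is basic, and so is the function $\langle B^nv,v\rangle$ for every $n\ge0$.
\end{lemma}

\begin{proof}
The field $B$ is the linearization of the basic field $\frac12\nabla q$. The derivative of $\langle B^nv,v\rangle$ along it is $2\langle B^{n+1}v,v\rangle$.
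\end{proof}

Call an orthogonal splitting $E=E^+\oplus E^-$, written $v=v_++v_-$, \emph{basic} if $|v_-|^2$ is basic. The Euler fields $R_\pm$ of $E^\pm$ are then basic. By Lemma \ref{elementary}, the maps $v\mapsto av_++bv_-$ are foliated for all $a,b\ge0$.

\section{Radial deformation and the index theorem}

We use the fixed point index $I(F,O)$ of a continuous self-map $F$ of a compact ENR $Y$, on an open set $O$ whose boundary contains no fixed point \cite[VII.5--6]{Do}. It is additive and homotopy invariant. It is unchanged on passing to a closed ENR subspace containing $F(O)$, and $I(F,Y)$ is the Lefschetz number of $F$.

Let $V$ be basic, with flow $\phi_t$ on $X$. If a rigid leaf closure $L$ is not critical, then $V_S(L)\ne0$ on its stratum $S$, so some $u_i$ is strictly monotone along the flow near $L$. Consequently, on a compact subset of $\rig$ that misses the critical set, $\phi_{-t}$ has no fixed point for any small $t>0$. The bound on $t$ is uniform over compact families of such fields.

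\begin{definition}\label{index}
Let $U\subset X$ be open. The pair $(V,U)$ is \emph{admissible} if $\partial U$ contains no critical leaf closure of $V$. For a closed union of strata $Y\subset\rig$, put
\[
i_Y(V,U)=I(\phi_{-t}|_Y,\,U\cap Y)\qquad(t>0\text{ small}).
\]
The \emph{basic index} of $V$ in $U$ is
\[
\Ind(V,U)=\sum_{S\subset\rig}e(S)\bigl(i_{\overline S}(V,U)-i_{\partial S}(V,U)\bigr).
\]
If $Z$ is open and closed in the critical set, then $\Ind(V,Z)$ means $\Ind(V,U)$ for a small neighborhood $U$ of $Z$.
\end{definition}

These integers depend only on $V$ near $\overline U$, so $V$ need only be defined there. The properties of $I$ give the following.

\begin{enumerate}
\item[(I1)] If disjoint open subsets $U_1,\dots,U_r$ of $U$ contain all the critical leaf closures in $U$, then $\Ind(V,U)=\sum_j\Ind(V,U_j)$.
\item[(I2)] If $((1-s)V+sV',U)$ is admissible for $0\le s\le1$, then $\Ind(V,U)=\Ind(V',U)$.
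\item[(I3)] $i_Y(V,X)=\chi(Y)$.
\end{enumerate}

We call $V$ \emph{radial} at $L$ if $V=V_0(u)+R$ near $L$, where $V_0$ is a field on $\R^k$ with a nondegenerate zero at $0$. Then $L$ is an isolated critical leaf closure. Put $\sgn_L(V)=\sgn\det DV_0(0)$, which is $1$ if $k=0$.

\begin{lemma}\label{radial}
If $V$ is radial at $L$, then $\Ind(V,L)=\sgn_L(V)\,\chi_B(L)$.
\end{lemma}

\begin{proof}
If $L$ is not rigid, both sides vanish. Otherwise let $Y\subset\rig$ be a closed union of strata containing $L$. Near $L$ we have $\phi_{-t}(u,w)=(\phi^0_{-t}u,e^{-t}w)$, where $\phi^0$ is the flow of $V_0$. Deforming the factor $e^{-t}$ to $0$ preserves $Y$ and creates no new fixed points. So $i_Y$ at $L$ is the fixed point index of $\phi^0_{-t}$ at $0\in\R^k$, which is $\sgn_L(V)$. Thus $i_{\overline S}-i_{\partial S}$ equals $\sgn_L(V)$ if $L\in S$, and is zero otherwise.
\end{proof}

For a basic function $f$ we write $M_a=\{f<a\}$. The critical points of $f$ form the critical set of the basic field $\nabla f$.

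\begin{lemma}\label{deform}
\begin{enumerate}
\item[(a)] If $(V,U)$ is admissible, then $V$ can be changed on a compact subset of $U$ to a basic field whose critical leaf closures in $U$ are finite in number, rigid and radial.
\item[(b)] Let $0$ be a regular value of a basic function $f$. Then $f$ can be changed on a compact subset of $U=M_0$, remaining basic and negative there, so that it has finitely many critical leaf closures in $U$, and near each of them $f=\varphi(u)+|w|^2$ with $\varphi$ a Morse function.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose inductively that the critical leaf closures in $U\cap X_{\le k-1}$ are rigid and radial. They are isolated in the critical set, so those in $U\cap X_k$ form a compact set. On each $k$-dimensional stratum $S$, make $\sigma(V)$ transverse to the zero section over $U\cap S$ by a compactly supported perturbation. By Lemma \ref{section}(c), we can realize this by a change of $V$ whose support lies in $U$ and meets $X_{\le k}$ only in $S$. Now $U\cap S$ contains finitely many critical leaf closures, and none if $S$ is not rigid. At each of them replace $V$ by
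\[
(1-\eta)V+\eta\,(V_S(u)+R),
\]
where $\eta$ is a basic bump function with small support that equals $1$ near the leaf closure. This does not change $V_S$, and it makes the field radial. Nothing has changed near $X_{\le k-1}$, so the induction proceeds.

(b) We use the same induction. Since $\nabla f$ is tangent to the strata, the critical leaf closures of $f$ in $S$ are the critical points of $f|_S$. Make $f|_S$ a Morse function on $U\cap S$ by a small compactly supported perturbation, and extend the perturbation by Lemma \ref{section}(c). At each critical point replace $f$ by $(1-\eta)f+\eta\,(f|_S(u)+|w|^2)$. This is negative on $U$ if the support of $\eta$ is small.
\end{proof}

Part (a) shows that $\Ind$ is the only function of admissible pairs that satisfies (I1), (I2) and Lemma \ref{radial}.

We now relate the index to basic cohomology. Call a critical leaf closure $L$ of $f$ \emph{split} if, after a foliated diffeomorphism between neighborhoods of $L$ in $E$,
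\[
f=f(L)+|v_+|^2-|v_-|^2
\]
for a basic splitting of $E$. The critical leaf closures in Lemma \ref{deform}(b) are split, by the Morse lemma in the variable $u$. Given finitely many split leaf closures, patching with $\nabla f$ yields a basic field $W$ that equals $R_+-R_-$ near each of them and satisfies $Wf>0$ wherever $df\ne0$. We call $W$ \emph{gradient-like}.

\begin{lemma}\label{handle}
Let $f$ be a basic function on $M$. If $[a,b]$ contains no critical value, then $H_B^*(M_b)\cong H_B^*(M_a)$. If the critical points on the level $c$ form split leaf closures $L_1,\dots,L_r$, then for small $\varepsilon>0$ there is a long exact sequence
\[
\cdots\to H_B^j(M_{c+\varepsilon})\to H_B^j(M_{c-\varepsilon})\oplus\bigoplus_iH_B^j(L_i)\to\bigoplus_iH_B^j(E_i^-\setminus L_i)\to\cdots.
\]
\end{lemma}

\begin{proof}
Let $\psi_t$ be the flow of $-W$, where $W$ is gradient-like. Suppose $O'\subset O$ are open subsets of $X$, both are mapped into themselves by $\psi_t$ for $t\ge0$, and every trajectory in $O$ enters $O'$. A partition of unity gives a basic function $\tau\ge0$ on $O$ with $\psi_{\tau(x)}(x)\in O'$. The foliated maps $x\mapsto\psi_{s\tau(x)}(x)$, $0\le s\le1$, show that $O'\subset O$ is a foliated homotopy equivalence. This proves the first assertion.

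For the second, let the normal forms of $f$ and $W$ hold on disjoint tubes $|v|<2\delta$. The $L_i$ are isolated in the critical set, so we may choose $\varepsilon<\delta^2$ with no other critical points in $f^{-1}[c-\varepsilon,c+\varepsilon]$. Taking unions over the tubes, put
\[
D=\{v_-=0,\ |v_+|^2<\varepsilon\},\qquad O_2=\{|v_-|<\delta,\ |v_+|^2-|v_-|^2<\varepsilon\}.
\]
The sets $O_1=M_{c+\varepsilon}\setminus D$ and $O_2$ form an open cover of $M_{c+\varepsilon}$. Contracting $v_+$ and then $v_-$ retracts $O_2$ onto $\bigsqcup L_i$. Contracting $v_+$ retracts $O_1\cap O_2$ onto $\{v_+=0,\ 0<|v_-|<\delta\}$, which a radial rescaling identifies with $\bigsqcup(E_i^-\setminus L_i)$. All these maps are foliated.

The set $O_1$ is mapped into itself by $\psi_t$ for $t\geq0$, since a trajectory of $W$ starting in $D$ stays in $D$ until it leaves $M_{c+\varepsilon}$. Suppose a $\psi$-trajectory in $O_1$ never enters $M_{c-\varepsilon}$. Then it accumulates on some $L_i$, so $f\ge c$ along it. It passes through a point with $|v|<\delta$, and $v_-\ne0$ there because the point is not in $D$. From this point $|v_+|$ decays and $|v_-|$ grows exponentially, so $f$ drops below $c$ inside the tube. This is a contradiction. Hence $H_B^*(O_1)\cong H_B^*(M_{c-\varepsilon})$, and the required sequence is the Mayer--Vietoris sequence of $O_1,O_2$.
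\end{proof}

\begin{theorem}[Hopf index theorem]\label{main}
Let $\F$ be a singular Riemannian foliation of a closed manifold $M$, and let $V$ be any basic vector field. If the critical set of $V$ is the disjoint union of compact sets $Z_1,\dots,Z_r\subset X$, then
\[
\chi_B(M,\F)=\sum_{j=1}^r\Ind(V,Z_j).
\]
More generally, let $f$ be a basic function with $Vf>0$ on $f^{-1}(0)$, and let $U=\{f<0\}$. Then $H_B^*(U)$ is finite-dimensional and $\chi_B(U)=\Ind(V,U)$.
\end{theorem}

\begin{proof}
The first statement follows from the second, with $f=-1$, and (I1). Modify $f$ as in Lemma \ref{deform}(b), and let $W$ be gradient-like. Every convex combination of $V$ and $W$ increases $f$ along $\partial U$, so $\Ind(V,U)=\Ind(W,U)$.

Let $L\subset U$ be a critical leaf closure of $f$, and let $\mu=\mu(L)$ be the Morse index of $\varphi$. Then $W$ is radial at $L$ with sign $(-1)^\mu$. Also $E^-\setminus L=(\R^\mu\setminus0)\times L$, with the first factor foliated by points. By Mayer--Vietoris and induction on $\mu$, this space has finite-dimensional basic cohomology, with Euler characteristic $(1-(-1)^\mu)\chi_B(L)$.

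Start with an empty sublevel set and apply Lemma \ref{handle} at each negative critical value. We find that $H_B^*(U)$ is finite-dimensional and that
\[
\chi_B(U)=\sum_L\bigl(\chi_B(L)-\chi_B(E^-\setminus L)\bigr)=\sum_L(-1)^{\mu(L)}\chi_B(L).
\]
By Lemma \ref{radial} and (I1), the last sum is $\Ind(W,U)$.
\end{proof}

We turn to the evaluation of local indices. Let $L$ be critical for $V$. Since $\F$ is regular on $L$, a partition of unity gives a vertical field $\xi$ on $M$ that equals $V$ along $L$. Let $A$ be the linearization of $V-\xi$. We call $L$ \emph{nondegenerate} if the field $A$ is nowhere vertical on $E\setminus L$. This condition does not depend on $\xi$. For regular $\F$ it says that $A$ is invertible, which is the condition used in \cite{BPR}. Let $E^-_x$ be the sum of the generalized eigenspaces of $A_x$ for the eigenvalues with negative real part.

\begin{theorem}\label{nondeg}
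A nondegenerate critical leaf closure $L$ is isolated, $E^-$ is a saturated subbundle of $E$, the space $H_B^*(E^-\setminus L)$ is finite-dimensional, and
\[
\Ind(V,L)=\chi_B(L)-\chi_B(E^-\setminus L).
\]
\end{theorem}

\begin{proof}
We have $h_\lambda^*(V-\xi)\to A$ and $h_\lambda^*A=A$. Apply Lemma \ref{section}(a) on a fixed sphere bundle of $E$ and rescale. This gives a neighborhood of $L$ in which no convex combination of $V$ and $A$ has a critical leaf closure other than $L$. So $L$ is isolated and $\Ind(V,L)=\Ind(A,L)$.

The functions $|e^{tA}v|^2$ are basic. If $x$ and $y$ lie on one leaf of $L$, flows of linearized vertical fields give a linear isomorphism $\Psi:E_x\to E_y$ that moves each vector within its leaf. Thus $|e^{tA}\Psi v|=|e^{tA}v|$. The number of eigenvalues of $A_x$ with real part less than $a$ is the dimension of
\[
\{v\in E_x: e^{-at}|e^{tA}v|\to0\text{ as }t\to\infty\}.
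\]
So the real parts of the eigenvalues, with multiplicity, are constant along leaves, and by continuity they are constant on $L$. In particular $E^-$ is a smooth subbundle. Adding a small positive multiple of the Euler field to $A$ changes neither $E^-$ nor the index. We may therefore assume that no eigenvalue has real part zero.

Let $E^+=(E^-)^\perp$. We claim that this splitting is basic. Put $B_t=e^{tA^*}e^{tA}$. By Lemma \ref{quadratic} and polynomial approximation, the function
\[
\langle(1+B_t)^{-1}v,v\rangle=\max_z\bigl(2\langle v,z\rangle-|z|^2-|e^{tA}z|^2\bigr)
\]
is constant on leaves; here $z$ ranges over the fiber containing $v$. The maximizer $z_t=(1+B_t)^{-1}v$ satisfies $|z_t|\le|v|$ and $|e^{tA}z_t|^2\le2|v|^2$, so its distance from $E^-$ tends to zero as $t\to\infty$. The upper limit of the function is therefore at most
\[
\max_{z\in E^-}\bigl(2\langle v,z\rangle-|z|^2\bigr)=|v_-|^2 .
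\]
Taking $z=v_-$ shows that the lower limit is at least $|v_-|^2$. Hence $|v_-|^2$ is constant on leaves. This proves the claim, and shows that $E^-$ is saturated.

Every convex combination $A'$ of $A$ and $R_+-R_-$ preserves $E^-$. Its eigenvalues have negative real part on $E^-$ and positive real part on $E/E^-$. If $A'$ were vertical at $v$, the trajectory of $v$ would stay in a leaf closure. Then $|e^{tA'}v|$ would be constant, which forces $v=0$. Therefore $\Ind(A,L)=\Ind(R_+-R_-,L)$.

Finally, let $q=|v_+|^2-|v_-|^2$. Choose a basic function $\theta\ge0$ on $M$ whose zero set is a small closed tube around $L$. Choose a basic bump function $\eta$, supported in a larger tube, that equals $1$ near $\{\theta=0\}$. Let $-a$ be a regular value of $\eta q/\theta$ on $\{\theta>0\}$, and put $f=\eta q+a\theta$. Then $f=q$ near $L$, and $L$ is the only critical leaf closure of $f$ on the level $0$. For gradient-like $W$ and small $\varepsilon$, Theorem \ref{main} shows that $H_B^*(M_{\pm\varepsilon})$ are finite-dimensional and that
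\[
\Ind(R_+-R_-,L)=\Ind(W,M_\varepsilon)-\Ind(W,M_{-\varepsilon})=\chi_B(M_\varepsilon)-\chi_B(M_{-\varepsilon}).
\]
The exact sequence of Lemma \ref{handle} completes the proof.
\end{proof}

Now suppose that $\F$ is regular. Fix $x\in L$, and split the normal space of the leaf at $x$ as $Q=P\oplus N$, where $P=Q\cap T_xL$ and $N=E_x$. The linear isometries $z:Q\to(T_y\F)^\perp$, $y\in M$, form a principal $O(Q)$-bundle, to which $\F$ lifts by linear holonomy. Let $\widehat L$ be the closure of the lifted leaf through the identity of $Q$. By \cite[Chapters 4 and 5]{Mo}, $\widehat L\to L$ is a principal bundle for a closed subgroup $K\subset O(Q)$, and the foliation of $\widehat L$ is transversely parallelizable with dense leaves. The group $K$ preserves $P$ and $N$.

For small $\delta$, each map $\exp_y\circ z$ embeds the $\delta$-ball of $Q$ as a transversal to $\F$. As $z$ moves along a lifted leaf, these transversals slide along the leaves, because the local quotient maps of $\F$ are Riemannian submersions. This has two consequences.

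First, the leaves of $E=\widehat L\times_KN$ are the images of the products of lifted leaves with points of $N$. So the leaf closure $L_v$ through $v\in N$ meets $N$ in the orbit $Kv$, and $L_v=\widehat L/K_v$.

Second, a basic field $V$, taken modulo $T\F$, pulls back under $\exp_y\circ z$ to a vector field on the ball. This field is constant as $z$ moves along a lifted leaf, so it is the same field $\mathbf V$ for all $z\in\widehat L$. Thus $\mathbf V$ is $K$-invariant, and it is tangent to the fixed subspace $Q^g$ of each $g\in K$. In the same way basic functions, and hence leaf closures, pull back to $K$-invariant functions and sets.

If $\det(1-g|P)\ne0$, then $Q^g\subset N$. If moreover $L$ is an isolated critical leaf closure, then $0$ is an isolated zero of $\mathbf V|Q^g$. Its classical Hopf index $\ind_0(\mathbf V|Q^g)$ is then defined; it is $1$ when $Q^g=0$.

\begin{theorem}\label{degree}
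If $\F$ is regular and $L$ is any isolated critical leaf closure of a basic field $V$, then
\[
\Ind(V,L)=\int_K\ind_0(\mathbf V|Q^g)\,\det(1-g|P)\,dg .
\]
Here $dg$ is the Haar probability measure, and the integrand is taken to be zero where the determinant vanishes.
\end{theorem}

\begin{proof}
We first show that, for $v\in N$,
\begin{equation}\label{orbit}
\chi_B(L_v)=\int_K\chi\bigl((Kv)^g\bigr)\det(1-g|P)\,dg .
\end{equation}
Let $\mathfrak g$ be the space of basic fields on $\widehat L$ modulo vertical ones. Since $\widehat L$ is transversely parallelizable with dense leaves, $\Omega_B^*(\widehat L)=\Lambda\mathfrak g^*$. The fundamental fields embed the Lie algebra $\mathfrak k$ of $K$ in $\mathfrak g$, and the solder form identifies the $K$-module $\mathfrak g/\mathfrak k$ with $P$. Write $J=K_v$, with Lie algebra $\mathfrak j$. As graded vector spaces,
\[
\Omega_B^*(L_v)=\bigl(\Lambda(\mathfrak g/\mathfrak j)^*\bigr)^J\cong\bigl(\Lambda(\mathfrak k/\mathfrak j)^*\otimes\Lambda P^*\bigr)^J\cong\bigl(\Omega^*(K/J)\otimes\Lambda P^*\bigr)^K .
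\]
These spaces are finite-dimensional, so their Euler characteristic may be computed with the differential $d\otimes1$ on the last one. By averaging, its cohomology is $(H^*(K/J)\otimes\Lambda P^*)^K$. The alternating trace of $g$ on $\Lambda P^*$ is $\det(1-g|P)$. On $H^*(K/J)$ it is the Lefschetz number of an isometry, which is the Euler characteristic of its fixed set. Integrating over $K$ gives \eqref{orbit}.

By Lemma \ref{deform}(a), we can change $V$ inside a small tube around $L$ to a field $V'$ whose critical leaf closures $L_j=L_{v_j}$ in the tube are radial, with signs $s_j$. By (I1), (I2) and Lemma \ref{radial},
\[
\Ind(V,L)=\sum_js_j\,\chi_B(L_j).
\]

Fix $g$ with $\det(1-g|P)\neq0$. In the corresponding ball of $Q^g\subset N$, the zeros of $\mathbf V'$ form the compact manifolds $(Kv_j)^g$. Let $C_j$ be the preimage of $L_j$ in the $\delta$-ball of $Q$. It is a $K$-invariant submanifold, and $C_j\cap Q^g=(Kv_j)^g$. At a point $v$ of this intersection, $Q/T_vC_j$ is a fiber $\R^k\oplus E^1_y$ of the normal bundle of $L_j$. The derivative of $\mathbf V'$ acts on it as $DV_0(0)\oplus\mathrm{id}$, where $V'=V_0(u)+R$ near $L_j$.

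The normal space of $(Kv_j)^g$ in $Q^g$ is the $g$-fixed part of this fiber. It contains $\R^k$, because $\R^k$ is spanned by values of basic fields, and these are $K$-invariant. So the normal derivative of $\mathbf V'|Q^g$ along $(Kv_j)^g$ is invertible, and its determinant has sign $s_j$. Such a manifold of zeros contributes $s_j$ times its Euler characteristic to the classical index. Since $\mathbf V'=\mathbf V$ near the boundary of the ball,
\[
\ind_0(\mathbf V|Q^g)=\sum_js_j\,\chi\bigl((Kv_j)^g\bigr).
\]
Multiply by $\det(1-g|P)$, integrate, and use \eqref{orbit}.
\end{proof}

\begin{remark}
To recover \eqref{BPR}, suppose that $L$ is nondegenerate. Let $N_-\subset N$ be the $(-1)$-eigenspace of the orthogonal factor in the polar decomposition of the normal Jacobian $A_x$. In the notation of \cite{BPR}, $\ind_L(V)=(-1)^{\dim N_-}$ and $\mathcal O_L=\widehat L\times_K\det N_-$. Since $A_x$ commutes with $K$, whenever $Q^g\subset N$ we have
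\[
\ind_0(\mathbf V|Q^g)=(-1)^{\dim N_-^g}=\ind_L(V)\det(g|N_-).
\]
The basic forms on $L$ with values in $\mathcal O_L$ are $(\Lambda P^*\otimes\det N_-)^K$. So the integral in Theorem \ref{degree} equals $\ind_L(V)\,\chi_B(L,\F,\mathcal O_L)$.
\end{remark}

Theorem \ref{main} and (I3) give the following formula. For regular foliations, compare \cite[Theorem 10.1]{BKR}.

\begin{corollary}\label{GB}
For every singular Riemannian foliation of a closed manifold,
\[
\chi_B(M,\F)=\sum_{S\subset\rig}e(S)\,\chi_c(S).
\]
\end{corollary}

The \emph{Molino sheaf} of $\F$ is a locally constant sheaf on $M$. On each leaf closure $L$, its sections restrict to local basic fields of $L$, taken modulo vertical ones, and these span $TL/T\F$ \cite[Lemma 6.5 and Proposition 6.8]{Mo}. Whether its sections are always smooth across the singular set is the strong Molino conjecture; see \cite{CS}. A \emph{singular Killing foliation} is one whose Molino sheaf is smooth and globally constant. We do not need the smoothness.

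\begin{corollary}\label{closed}
Suppose that the Molino sheaf is globally constant, as it is when $M$ is simply connected or $\F$ is a singular Killing foliation. Then the closed leaves form a compact ENR $X_{\mathrm{cl}}\subset X$, and $\chi_B(M,\F)=\chi(X_{\mathrm{cl}})$.
\end{corollary}

\begin{proof}
If $L$ is not a leaf, some global section restricts to a nonvertical basic field on $L$. Its normal part is dual to a nonzero basic one-form. Thus $\rig=X_{\mathrm{cl}}$, and $e(S)=1$ on every rigid stratum. Apply Corollary \ref{GB} and the additivity of $\chi_c$.
\end{proof}

\section{Critical sets of basic vector fields}

The number $\chi_B(M,\F)$ is one linear combination of the numbers $\chi_c(S)$ over the rigid strata. We now show that each of these numbers is an obstruction by itself, and that there are no others.

\begin{theorem}[Converse of the Hopf index theorem]\label{converse}
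Let $\F$ be a singular Riemannian foliation of a closed manifold. A closed set $Z\subset X$ is the critical set of a basic vector field if and only if $Z\cap\overline S\neq\emptyset$ for every rigid stratum $S$ with $\chi_c(S)\ne0$.
\end{theorem}

\begin{proof}
If $S$ is rigid and $V$ has no critical leaf closure in $\overline S$, then (I3) gives $\chi(\overline S)=\chi(\partial S)=0$. So the condition is necessary. We prove that it is sufficient in three steps.

\emph{Step 1.} Let $Y$ be the union of the rigid strata whose closures miss $Z$. It is closed, and each of its strata has $\chi_c=0$; in particular none is a point. Starting from $V=0$, we remove the critical leaf closures from the strata of $Y$ one at a time, in order of increasing dimension.

When we reach $S$, there are none in $\partial S$, so the zero set of $V_S$ is compact. By Lemma \ref{section}(c), any compactly supported change of $V_S$ can be realized without changing $V$ on the earlier strata. We may thus assume that $V_S$ has finitely many zeros, all nondegenerate. By (I3), the sum of their classical indices is
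\[
i_{\overline S}(V,X)-i_{\partial S}(V,X)=\chi_c(S)=0 .
\]
Since $S$ is connected, the zeros lie in the interior of an embedded closed ball. By Hopf's degree theorem they can be removed by a change of $V_S$ inside the ball. If $\dim S=1$, this just says that $V_S$ has the same sign at both ends of an arc.

Once $Y$ contains no critical leaf closure, apply Lemma \ref{deform}(a) with $U=X\setminus Y$. The resulting field has finitely many critical leaf closures, and each lies in a stratum whose closure meets $Z$.

\emph{Step 2.} Let $V$ be a basic field on $M\setminus Z$ with finitely many critical leaf closures, each in a stratum whose closure meets $Z$. We show how to lower their number while keeping these properties. Let $L_0\in S$ be one of them. The tube around a point of $\overline S\cap Z$ contains a point of $S$, which the dilations move within $S$ toward the center. Join $L_0$ to this point in $S$, continue along the dilations, and stop on first reaching $Z$. We obtain a path $\gamma:[0,1]\to X$ with
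\[
\gamma(0)=L_0,\qquad\gamma([0,1))\subset S\setminus Z,\qquad\gamma(1)\in Z .
\]
Put $t_n=1-2^{-n}$ and $L_n=\gamma(t_n)$. Let $O_n$ be the set of points of $X\setminus Z$ at distance less than $2^{-n}$ from $\gamma([t_{n-1},t_n])$. Proposition \ref{strata}(b) gives a foliated diffeomorphism $\Phi_n$, compactly supported in $O_n$ and preserving each stratum, with $\Phi_n(L_{n-1})=L_n$.

The sets $O_n$ shrink to $\gamma(1)$, so the fields $V_n=(\Phi_n\circ\cdots\circ\Phi_1)_*V$ are eventually constant on each compact subset of $M\setminus Z$. Their limit $V_\infty$ is a basic field on $M\setminus Z$. Each critical leaf closure of $V_\infty$ is, for all large $n$, a critical leaf closure of $V_n$ other than $L_n$. Since $L_n$ is critical for $V_n$, the field $V_\infty$ has fewer critical leaf closures than $V$. They still lie in strata whose closures meet $Z$.

\emph{Step 3.} Restrict the field from Step 1 to $M\setminus Z$ and repeat Step 2. We obtain a nowhere vertical basic field $V$ on $M\setminus Z$. Choose countably many basic functions $\rho_i\ge0$, compactly supported in $M\setminus Z$, with no common zero there. If the numbers $c_i>0$ decrease fast enough, then $\sum c_i\rho_i$ and $\sum c_i\rho_iV$ converge on $M$ with all derivatives. The second sum is a basic field whose critical set is exactly $Z$.
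\end{proof}

\begin{corollary}\label{nowhere}
A nowhere vertical basic vector field exists if and only if $\chi_c(S)=0$ for every rigid stratum $S$. In general, the least number of critical leaf closures of a basic vector field is the least size of a subset of $X$ that meets the closure of every rigid stratum with $\chi_c(S)\ne0$.\qed
\end{corollary}

We close with four examples. The last three are suspensions of a finitely generated group $\Gamma$ of diffeomorphisms of a closed manifold $T$, over a closed manifold whose fundamental group maps onto $\Gamma$. The basic forms of a suspension are the $\Gamma$-invariant forms on $T$, and $\Gamma$-invariant vector fields on $T$ give basic vector fields.

\begin{example}\label{exsing}
Foliate $S^2$ by the circles of latitude and the two poles. A basic one-form is a multiple of the differential of the latitude away from the poles, so it is closed and is the differential of a basic function. There are no nonzero basic two-forms, so $\chi_B=1$. The gradient of the height function has positive Jacobian determinant at both poles, so the right side of \eqref{BPR} would be $2$. In Theorem \ref{nondeg} the source contributes $1-0=1$. At the sink, $E^-\setminus L$ retracts onto a single leaf, and the contribution is $1-1=0$.
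\end{example}

\begin{example}\label{exdeg}
Let $T=S^1\times(\mathbb C\cup\{\infty\})$. Let $\Gamma$ be generated by $(\theta,z)\mapsto(\theta+\alpha,z)$, with $\alpha/\pi$ irrational, and $(\theta,z)\mapsto(-\theta,\bar z)$. By averaging over the compact closure of $\Gamma$, the basic cohomology is $\R$ in degrees $0$ and $3$ and is zero otherwise. So $\chi_B=0$.

The field $\dot z=z^2$ has the single critical leaf closure $L=\{z=0\}$. Its normal degree is $2$, and $\chi_B(L)=1$. So the index is not the product of these two numbers. Here $K=\{1,g\}$, where $g$ acts by $-1$ on $P=\R$ and by conjugation on $N=\mathbb C$. Theorem \ref{degree} gives the correct value
\[
\Ind(V,L)=\tfrac12\cdot\ind_0(x^2\partial_x)\cdot2=0 .
\]
\end{example}

\begin{example}
Let $T$ be a surface of genus two, presented as a double cover of the torus branched at two points, and let $\Gamma$ be generated by the covering involution. Then $X$ is the torus and $\chi_B=0$. The strata are the two branch points and their complement, and all three are rigid. By Corollary \ref{nowhere}, the least number of critical leaf closures is exactly two. Thus $\chi_B=0$ does not imply that a nowhere vertical basic field exists.
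\end{example}

\begin{example}\label{exnon}
Let $T=\R^2/\mathbb Z^2$. Let $\Gamma$ be generated by a translation with dense orbits, the shear $(x,y)\mapsto(x+y,y)$, and the reflection $(x,y)\mapsto(x,-y)$. An invariant form has constant coefficients. The reflection forces the coefficients of $dy$ and $dx\wedge dy$ to vanish, and the shear forces that of $dx$ to vanish. So $\Omega_B^*=\R$ and $\chi_B=1$. Yet $\partial_x$ is invariant, and it gives a nowhere vertical basic field. Thus no Hopf index theorem holds for the class of all foliations with finite-dimensional basic cohomology, even among regular foliations of codimension two.
\end{example}

\end{document}
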